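# Andreev levels of a chaotic cavity down to the gap edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate all low-lying excitations of a two-dimensional chaotic cavity embedded in a superconductor. The analysis starts from the Bogoliubov–de Gennes equation of an individual cavity and involves no averaging. We prove that the number of levels below $\pi\hbar/2T$ is the number of Planck cells on trajectories that survive for a time $T+O(1)$ and are stretched by less than $1/\hbar$. The remainder is bounded uniformly in $T$ and $\hbar$. This fixes the gap to relative accuracy $1/\ln(1/\hbar)$ and determines the profile of the spectrum above it.

A trajectory that spends a time $T$ between two Andreev reflections supports an excitation of energy $\pi\hbar/2T$. A chaotic cavity has arbitrarily long trajectories, so its quasiclassical spectrum is gapless [1]. Micklitz and Altland [2] argued that quantum dynamics cuts $T$ off at the Ehrenfest time $t_E$, and obtained a gap $\pi\hbar/2t_E$ to leading order. Other approaches likewise find a gap of order $\hbar/t_E$ [3–5]. All of these use a single Lyapunov exponent. Silvestrov [6] predicted that its fluctuations place levels inside this gap, assuming that trajectory bands narrower than a Planck cell may be ignored. None of these results comes with a proven error bound. The purpose of this paper is to prove a quantization rule that holds for every low-lying level, with an error in $T$ that stays bounded as $\hbar\to0$.

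*Bogoliubov–de Gennes equation and counting rule* — Let $H(x)=p^2/2+V(q)-1/2$, where $x=(q,p)\in\mathbb R^4$ and $V$ is smooth and compactly supported in $|q|<R_0$. Classical scales are set to one, and $L=\ln(1/\hbar)$. The order parameter is $\Delta=\hbar W(q)$, which keeps the coherence length fixed. The smooth function $W\ge0$ vanishes for $|q|\le R_0$ and equals $W_0>0$ for $|q|\ge R$. Let $\epsilon_1\le\epsilon_2\le\dots$ be the eigenvalues of

$$\mathcal H=\hat H\sigma_3+\Delta\sigma_1$$

in $(0,\hbar W_0)$, and let $N(\epsilon)$ count those not exceeding $\epsilon$.

On the shell $\Sigma=\{H=0\}$ we assume $\nabla H\ne0$. Write $\Phi_t$ for the flow, $\mathcal L$ for its generator, and $J_t=\|d\Phi_t|_{T\Sigma}\|$ for the stretching factor. Our chaos assumption is that the set $K\subset\Sigma$ of trapped orbits is nonempty, uniformly hyperbolic, transitive, and free of stable and unstable arcs. Three steep, well separated potential hills are the standard example [7]. No further restriction on the dimension of $K$ is needed.

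With $\Omega=\Sigma\cap\{|q|\le R\}$ and $|\cdot|$ the Liouville volume, define

$$\mathcal S_T=\{x:\ \Phi_tx\in\Omega\ \text{ and }\ J_t(x)\le1/\hbar\ \text{ for }0\le t\le T\},\qquad n(T)=\frac{|\mathcal S_T|}{2\pi\hbar}.$$

**Theorem.** There are constants $T_0,C,\hbar_0$, depending only on $V$ and $W$, such that for all $\hbar\le\hbar_0$ and $T\ge T_0$,

$$n(T+C)\ \le\ N\!\left(\frac{\pi\hbar}{2T}\right)\ \le\ n(T-C).\tag{1}$$

Thus $T_k=\pi\hbar/2\epsilon_k$ differs from the classical time $\sup\{T:n(T)\ge k\}$ by a bounded amount, uniformly over the low-lying levels.

Below, $C$ and $c$ denote positive constants independent of $T$ and $\hbar$, and $\asymp$ means equality up to such factors. Put

$$D=i\hat H/\hbar,\qquad A=D+W,\qquad U_t=e^{-tD},\qquad Z_t=e^{-tA}.$$

In the eigenbasis of $\sigma_2$ one has $\mathcal H^2=\hbar^2(A^*A\oplus AA^*)$. The numbers $\omega_k=\epsilon_k/\hbar$ are therefore singular values of $A$:

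$$Aa_k=\omega_kb_k,\qquad A^*b_k=\omega_ka_k,$$

with $\{a_k\}$ and $\{b_k\}$ orthonormal. There is no zero mode, since $Aa=0$ gives $Wa=\hat Ha=0$, and then $a=0$ by unique continuation.

*Classical evolution and its regularization* — Let $\Gamma_-$ and $\Gamma_+$ be the forward and backward trapped subsets of $\Sigma$. Let $u$ and $s$ be the respective distances from them, capped at 1. Fix a small $\delta$. The *corridor* of a segment $\Phi_{[0,t]}x$ consists of the points whose orbits stay $\delta$-close to it during $[0,t]$. We use the following standard properties of hyperbolic repellers [7–10], valid for segments within any fixed disc.

- **(C1)** $ce^{ct}\le J_t\le Ce^{Ct}$ and $J_{t+t'}\asymp J_t\,(J_{t'}\circ\Phi_t)$.
- **(C2)** The corridor contains a ball of radius $c/J_t(x)$ about $x$ and has volume $\asymp1/J_t(x)$. Stretching factors are comparable throughout it.
- **(C3)** $u\circ\Phi_t\asymp J_tu$, $\ s\circ\Phi_t\asymp s/J_t$, and $u+s\asymp\min(1,\mathrm{dist}(\cdot,K))$. Orbits enter $\Omega$ with $s\asymp1$ and leave it with $u\asymp1$.
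- **(C4)** Transversally to their leaves, $\Gamma_\pm$ are *porous*: every interval contains a fixed fraction of its length as a subinterval free of the set. In particular, every ball of radius $d\le1$ contains a point with $u\ge cd$. Also, the fraction of a corridor on which $u\circ\Phi_t\le d$ or $s\le d$ is at most $Cd^c$.

Cover $\mathcal S_T$ by corridors of duration $T$ around a maximal $\delta$-separated family of its segments. The corridors of half the radius are then disjoint. Points of $\mathcal S_{T+m}$ have $u\circ\Phi_T\le Ce^{-cm}$, so they fill a fraction at most $Ce^{-cm}$ of each corridor. Moreover, a bounded time shift carries all these corridors into $\mathcal S_{T-C}$. As $n$ is nonincreasing, this proves

$$n(T+m)\le Ce^{-cm}\,n(T),\qquad m\ge0.\tag{2}$$

Constant factors in (1) can therefore be absorbed in the shift. By (C1), $n(T)$ vanishes for $T\ge CL$, so it suffices to treat $T\le CL$.

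Let $0\le\chi(q)\le1$ be smooth, equal to 1 for $|q|\le R$ and to 0 for $|q|\ge R+1$. Replace $u(x)$ by

$$\sup_{t\ge0}\ u(\Phi_{-t}x)\,\exp\int_0^t[c\chi-C(1-\chi)](\Phi_{-t'}x)\,dt'.$$

For small $c$ and large $C$, the supremum is attained at bounded $t$ by (C3). The new $u$ is Lipschitz and comparable to the old one. It obeys $|\mathcal Lu|\le Cu$ everywhere and $\mathcal Lu\ge cu$ on $\Omega$. Redefine $s$ by time reversal.

For $x,y\in\Sigma$ put $r=|x-y|/\sqrt\hbar$. A weight $\ell$ is *tempered* if $\ell(x)\le C(1+r)^C\ell(y)$. A function $f$ has *modulus* $\ell$ if $\ell$ is tempered and

$$|f(x)-f(y)|\le\ell(x)\,r(1+r)^C.$$

Let $\eta=M\sqrt\hbar$, with $M$ a large constant. Following Sjöstrand [7], introduce

$$G=\ln\frac{u+\eta}{s+\eta},\qquad \mathcal K=\{u\le\eta,\ s\le\eta\}.$$

Then $|G(x)-G(y)|\le2\ln(1+Cr/M)$ and $|\mathcal LG|\le C$. Furthermore,

$$\mathcal LG\ge2c_1\ \text{ on }\Omega\setminus\mathcal K,\qquad \mathcal LG\ge0\ \text{ on }\mathcal K,\tag{3}$$

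for some $c_1>0$. These constants, and the remaining ones in this section, do not depend on $M$.

As in Ref. [2], we need regularized in- and out-times. Let $t_o^0=\int_0^\infty\chi\circ\Phi_t\,dt$, and for a large constant $C_0$ set

$$t_o(x)=\inf_{y\in\Sigma}\big[t_o^0(y)+C_0\ln(1+|x-y|/\eta)\big].$$

Define $t_i$ by time reversal, and put $\Theta=t_i+t_o$. The definition gives

$$0\le t_o\le CL,\qquad |\mathcal Lt_o|\le C,\qquad |t_o(x)-t_o(y)|\le C_0\ln(1+r/M).$$

For $|q|\le R+2$ we also have

$$J_{t_o(x)}(x)\asymp\frac1{u+\eta},\qquad t_o=t_o^0\ \text{ where }u\ge\eta.\tag{4}$$

To see this, let $t(d)$ be the first time at which $J_t(x)(u(x)+d)$ reaches a small constant. By (C2) and (C3), every $y$ within distance $d$ of $x$ has $t_o^0(y)\ge t(d)-C$. If also $u(y)\ge c(u(x)+d)$, then $t_o^0(y)\le t(d)+C$, and such a $y$ exists by (C4). For $d'\ge d$, (C1) gives

$$t(d)-t(d')\le C+C\ln\frac{u+d'}{u+d}.$$

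Hence $t_o=t(\eta)+O(1)$, which is the first claim. Next, $|\nabla t_o^0|\le C/u$, because $J_t\le C/u$ until exit and $\nabla\chi$ is felt only for a bounded time. Together these bounds give $t_o^0(x)-t_o^0(y)\le C\ln(1+|x-y|/u(x))$, which is the second claim.

It follows that

$$|\mathcal Lt_o+1|\le C\rho_o,\qquad t_o\text{ has modulus }C\rho_o/M,\qquad \rho_o=\frac{\eta}{u+\eta}+1-\chi.\tag{5}$$

The same holds for $\mathcal Lt_i-1$ and $t_i$, with $\rho_i$ formed from $s$. On $\Omega$, (4) and (C1) give $t_o\le C(1+t_i+G_-)$, where $G_\pm=\max(\pm G,0)$. Thus for some small $c_2>0$,

$$t_o\le(1-2c_2)\Theta+G_-+1,\qquad t_i\le(1-2c_2)\Theta+G_++1.\tag{6}$$

*Quantum evolution on the energy shell* — A *packet* at $x$ is a function

$$q'\mapsto\hbar^{-1/2}e^{ip(q'-q)/\hbar}f\big((q'-q)/\sqrt\hbar\big),$$

with $f$ in a bounded set of Schwartz space. Overlaps of packets decay faster than any power of $r$. For bounded $t$, $U_t$ maps packets at $x$ to packets at $\Phi_tx$. It acts on $f$ by the quantization of $d\Phi_t(x)$, up to a phase and an error $O(\sqrt\hbar)$ [11]. No semiclassical approximation at longer times will be used.

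Let $\phi_x$ be the standard Gaussian packet. We embed states isometrically in $L^2(\mathbb R^4)$ by $\psi(x)=\langle\phi_x,\psi\rangle/2\pi\hbar$, and call the projector onto the image $\Pi$. An operator whose kernel is $\hbar^{-2}$ times a packet overlap is called *local*. By the Schur test it is bounded in $L^2$ with any tempered weight.

Let $\varpi$ be the nearest-point projection onto $\Sigma$. Let $0\le\vartheta(H)\le1$ be a smooth cutoff, equal to 1 near $\Sigma$ and supported where $\varpi$ is smooth. For $f$ on $\Sigma$, set

$$\tilde f=\vartheta\,(f\circ\varpi),\qquad \mu_\psi(f)=\int\tilde f\,|\psi(x)|^2\,d^4x.$$

We call $\psi$ a *shell state* if $\|\psi\|+\|D\psi\|\le C$. The contractions $Z_t$ and $Z_t^*$ preserve this property uniformly in $t\ge0$, since they commute with $A$ and $A^*$, respectively.

Taylor expansion of $H$ about $x$ gives

$$D\phi_x=-\mathcal L\phi_x+i\xi(x)\phi_x+\phi'_x,\qquad(\hat H-H(x))\phi_x=\sqrt\hbar\,(1+|p|)\,\phi''_x,\tag{7}$$

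with $\xi$ real and $\phi'_x,\phi''_x$ packets. For shell states and tempered $\ell$, the second identity yields

$$\int(1-\vartheta)|\psi|^2\le C\hbar,\qquad\int\tilde\ell\,\frac{H^2}{\hbar}\,|\psi|^2\le C\mu_\psi(\ell)+C\sqrt\hbar\,\sup\ell.\tag{8}$$

**Lemma 1.** If a real $f$ has modulus $\ell$ and $\psi$ is a shell state, then

$$\big|2\,\mathrm{Re}\langle A\psi,\tilde f\psi\rangle-\mu_\psi(2Wf-\mathcal Lf)\big|\le C\mu_\psi(\ell)+C\sqrt\hbar\,\sup(|f|+\ell).$$

*Proof.* On $\mathbb R^4$, $\tilde f$ has modulus $\ell'=C\tilde\ell+C\sqrt\hbar\sup(|f|+\ell)$. By (7), $D$ acts on $\psi(x)$ as $\mathcal L+i\xi+\mathcal R$, with $\mathcal R$ local. The first two terms contribute $-\int(\mathcal L\tilde f)|\psi|^2$.

Replacing $\tilde f$ by 1 shows that $\Pi\mathcal R\Pi$ is anti-Hermitian. The third term therefore contributes

$$\langle\psi,[\tilde f,\Pi\mathcal R\Pi]\psi\rangle+2\,\mathrm{Re}\langle\mathcal R\psi,[\tilde f,\Pi]\psi\rangle.$$

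Both commutator kernels contain the factor $\tilde f(x)-\tilde f(y)$, so the Schur test bounds this by $C\int\ell'|\psi|^2$.

Next, $|\mathcal L\tilde f-\widetilde{\mathcal Lf}|\le C\tilde\ell\,|H|/\sqrt\hbar$, which is controlled by (8). Finally, $W$ acts on shell states as multiplication by $\tilde W$, up to $O(\sqrt\hbar)$. ∎

With $\mu_t=\mu_{Z_t\psi}$, the lemma says that $\partial_t\mu_t(f)=\mu_t(\mathcal Lf-2Wf)$, up to the stated error.

*Escape from the repeller* — Lemma 1 does not prevent a state from lingering in $\mathcal K$. To exclude this we use the fractal uncertainty principle of Bourgain and Dyatlov [12], in the form of Ref. [9], Sec. 2.4. Let $X,X'\subset\mathbb R$ be porous on all scales between $h$ and 1; they need not be bounded. Then for a canonical pair with $[\hat q,\hat p]=ih$,

$$\|1_X(\hat q)\,1_{X'}(\hat p)\|\le Ch^c,\tag{9}$$

with constants that depend only on the porosity fraction.

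**Lemma 2.** Given $M$, there is a time $t_1$ such that for small $\alpha>0$, small $\hbar$ and all shell states,

$$\int_0^{t_1}\mu_t(\mathcal K)\,dt\le\frac{t_1}{16}\,\mu_0(e^{-\alpha|G|})+C\sqrt\hbar.$$

*Proof.* Let $Q$ be the indicator of the $M_1\sqrt\hbar$-neighborhood of $K$ in $\mathbb R^4$, with $M_1\gg M$ fixed. We first show that

$$\lim_{t\to\infty}\ \limsup_{\hbar\to0}\ \|QU_tQ\|=0.\tag{10}$$

Fix $t$ and take a partition $\sum_j\zeta_j^2=1$ on the scale $r_0\sqrt\hbar$. By the Schur test, the family $(\zeta_j\circ\Phi_{-t})U_t-U_t\zeta_j$ has norm $O_t(1/r_0)$ as a map into $\ell^2(L^2)$. We may send $r_0\to\infty$ after $\hbar\to0$. It therefore suffices to bound the block of $QU_tQ$ from a ball of radius $O(r_0\sqrt\hbar)$ at $x\in K$ to a similar ball at $x'=\Phi_tx$. On this block $U_t$ may be linearized.

Let $e_u,e_s$ be unit unstable and stable vectors, and $\wedge$ the symplectic product. Consider the linear coordinates

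$$S(y)=e_u(x)\wedge(y-x)/\sqrt\hbar,\qquad S'(y)=e_s(x')\wedge(y-x')/\sqrt\hbar.$$

A point of $K$ in the first ball can be moved along its unstable leaf and the flow onto the stable curve of $x$. It stays in $K$, and $S$ changes by $o(1)$. By (C4), the values of $S$ on this part of $\operatorname{supp}Q$ lie within $M_1+1$ of a porous set $X$. The same holds for $S'$ and a porous set $X'$.

The operator $\Pi f(S)\Pi$ is the Gaussian convolution of $f$, evaluated at $\hat S$. For large $d$ the block therefore has norm at most

$$\|1_{X'_d}(\hat S')\,U_t\,1_{X_d}(\hat S)\|+Ce^{-cd^2},$$

where the $d$-neighborhoods $X_d,X_d'$ are porous on scales above $d'=Cd$. The linearized dynamics turns $\hat S'$ into a linear observable whose commutator with $\hat S$ has magnitude $J\asymp J_t(x)$. Multiplying both observables by $d'/J$ puts us in the situation of (9), with $h=d'^2/J$. The choice $d=J^{1/4}$ proves (10).

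Composing the map $\psi\mapsto(QU_t\psi)_t$ with its adjoint gives

$$\int_0^{t_1}\|QU_t\psi\|^2dt\le\|\psi\|^2\int_{-t_1}^{t_1}\|QU_tQ\|\,dt\le\frac{t_1}{100}\|\psi\|^2$$

for all $\psi\in L^2(\mathbb R^4)$, once $t_1$ is large and $\hbar$ is small. We apply this to $w\psi$, where $w^2=\vartheta e^{-\alpha|G\circ\varpi|}$.

At distance $r\sqrt\hbar$ from $K$ one has $1-w\le Cr(\alpha w+\sqrt\hbar)$. Hence

$$\|QU_t(1-w)\psi\|\le C_{t_1}\big(\alpha\|w\psi\|+\sqrt\hbar\big).$$

Also $Q(Z_t-U_t)=O(\hbar)$ by Duhamel's formula, since $W$ vanishes near $K$.

It remains to treat points that project into $\mathcal K$ but lie outside $\operatorname{supp}Q$. They have $|H|\ge cM_1\sqrt\hbar$, so by (8) their weight is at most $CM_1^{-2}\mu_t(e^{-\alpha|G|})+C\sqrt\hbar$. For small $\alpha t_1$, Lemma 1 bounds $\mu_t(e^{-\alpha|G|})$ by $2\mu_0(e^{-\alpha|G|})+C\sqrt\hbar$. Choosing $M_1$, $t_1$ and $\alpha$ in this order completes the proof. ∎

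**Lemma 3.** For large $M$ and small $\alpha$, every shell state satisfies

$$\mu_t(e^{-\alpha G})\le Ce^{-ct}\mu_0(e^{-\alpha G})+\hbar^{1/3}\qquad(t\ge0),\tag{11}$$

$$\int_0^{L^2}\mu_t(e^{-\alpha|G-g|})\,dt\le C\qquad(g\in\mathbb R).\tag{12}$$

The same holds for $Z_t^*$, with $G$ replaced by $-G$.

*Proof.* Let $f(G)$ be such that $w=-f'$ obeys $0<w\le\alpha f$ and $|w'|\le w$. It has modulus $Cw/M$. We use (3) on $\Omega$. Outside $\Omega$, the damping $2W_0f\ge2W_0w/\alpha$ dominates all other terms. Lemma 1 then gives

$$\partial_t\mu_t(f)\le-c_1\mu_t(w)+2c_1\mu_t(w1_{\mathcal K})+C\sqrt\hbar\,\sup f.$$

For $f=e^{-\alpha G}$, Lemma 2 turns this into

$$\mu_{t_1}(f)\le(1-c_1\alpha t_1/4)\,\mu_0(f)+C\hbar^{(1-\alpha)/2},$$

and iteration yields (11).

For $f=1/(1+e^{\alpha(G-g)})$, integration over $[0,L^2]$ gives

$$\int\mu_t(e^{-\alpha|G-g|})\,dt\le C+2\int\mu_t(\mathcal K)\,dt.$$

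Averaging Lemma 2 over its starting time bounds the last integral by $C+\frac1{16}\int\mu_t(e^{-\alpha|G|})\,dt$. The case $g=0$ shows that it is bounded, and (12) follows for all $g$. The statement for $Z_t^*$ follows by time reversal. ∎

**Lemma 4.** Let $L^{-2}\le\kappa\le W_0/2$. For $\omega_k\le\kappa$ and $B\subset\Omega$,

$$\mu_{a_k}\big(e^{-\alpha|G|}+1_{\Sigma\setminus\Omega}\big)\le C\kappa,\qquad\sum_{\omega_k\le\kappa}\mu_{a_k}(B)\le C\kappa\,\frac{|B|}{\hbar}.\tag{13}$$

*Proof.* Let $a$ be a unit vector in the span of these $a_k$. Both $a$ and $Aa/\kappa$ are shell states. Average the identity $a=Z_ta+\int_0^tZ_{t'}Aa\,dt'$ over $0\le t\le1/\kappa$. Then (12) and the Cauchy–Schwarz inequality give

$$\mu_a(e^{-\alpha|G-g|})\le C\kappa\qquad\text{for all }g.$$

Also $\langle a,Wa\rangle=\mathrm{Re}\langle a,Aa\rangle\le\kappa$. This proves the first claim and shows that $\|Da\|^2\le C\kappa$.

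For a packet $\phi$ at $x\in\operatorname{supp}\vartheta$ and a bounded function $\varphi$, consider

$$v=\hbar^{-1/4}\int_0^1\varphi(t)\,U_t\phi\,dt.\tag{14}$$

The orbit has nonvanishing speed. At distance $r\sqrt\hbar$ from it, therefore, $|v(y)|\le C_j\hbar^{-3/4}(1+r)^{-j}$ for every $j$. In particular $\|v\|\le C$.

Integration by parts gives $\hbar^{-1/4}\langle\phi,a\rangle=\langle v,a\rangle-\langle v',Da\rangle$, where $v$ and $v'$ correspond to $\varphi=1$ and $\varphi=1-t$. Put $z=1+|H(x)|/\sqrt\hbar$ and $g=G(\varpi x)$. Along the orbit segment, $e^{|G\circ\varpi-g|}\le Cz^2$. Hence

$$|\langle\phi,a\rangle|^2\le C\kappa\sqrt\hbar\,z^{2\alpha}.$$

Applying this also to $\phi''_x$ in (7), and taking $\alpha\le1/4$, gives $|\langle\phi_x,a\rangle|^2\le C\kappa\sqrt\hbar\,z^{-3/2}$. The supremum of the left side over $a$ is $\sum_k|\langle\phi_x,a_k\rangle|^2$. Integration over $\varpi^{-1}B$ gives the second claim. ∎

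*Upper bound on the level count* — We construct a time variable that runs from 0 to about $T$ along each long passage through the cavity. With $\theta=1/(1+e^{-G})$ and a constant $\Lambda\ge2$, let

$$\tau_1=t_i-\Lambda\ln(1-\theta),\qquad\tau_2=T-t_o-\Lambda\ln\theta,\qquad e^{-\tau}=e^{-\tau_1}+e^{-\tau_2}.$$

The weights $p_j=e^{\tau-\tau_j}$ are tempered and sum to one. By (5), $\tau$ has modulus

$$\ell_\tau=\frac{C_\Lambda}{M}\big[p_1(\rho_i+\theta)+p_2(\rho_o+1-\theta)\big].$$

On $\Omega$ one has $\rho_i\le2\theta$ and $\rho_o\le2(1-\theta)$. For large $\Lambda$, (3) and (5) therefore give $\mathcal L\tau_1\ge1+\theta$ and $\mathcal L\tau_2\ge1-C(1-\theta)$ on $\Omega\setminus\mathcal K$. We now fix $M$ so large that the surplus $p_1\theta$ absorbs the corresponding part of the error in Lemma 1. Then

$$\mathcal L\tau-C\ell_\tau\ge1-Cp_2(1-\theta)-C1_{\mathcal K}\qquad\text{on }\Omega.\tag{15}$$

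Let $\tau_0$ be a large constant and $\kappa=\pi/[2(T+\Lambda+\tau_0)]$. Define

$$F=\kappa\cot\kappa(\tau+\tau_0)\qquad\text{for }-1\le\tau\le T+\Lambda,$$

continued by constants outside this range. Then $0\le F\le1/(\tau_0-1)$, and $F$ has modulus $C(F^2+\kappa^2)\ell_\tau$. Expanding $\|(A-\tilde F)a_k\|^2\ge0$ with Lemma 1 gives

$$\omega_k^2\ge\mu_{a_k}(Y)-C\sqrt\hbar,\qquad Y=2WF-\mathcal LF-F^2-C(F^2+\kappa^2)\ell_\tau.\tag{16}$$

Outside $\Omega$, we have $Y\ge2W_0F-C(F^2+\kappa^2)\ge-C\kappa^2$ if $\tau_0$ is large. Inside $\Omega$, introduce the exceptional sets

$$B_1=\{|G|\le\Theta-T\},\qquad B_2=\{\Theta\ge(1+c_2)T\}.$$

On $B_2$ we use only $Y\ge-C$. On $\Omega\setminus B_2$, (6) gives $\tau_2\ge c_2T-1$. It also gives $-1<\tau<T+\Lambda$, where the upper bound uses $\tau_1$ for $G\le0$ and $\tau_2$ for $G\ge0$. Hence $-\mathcal LF=(F^2+\kappa^2)\mathcal L\tau$ there, and (15) yields

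$$Y\ge\kappa^2-\frac{C}{(\tau+\tau_0)^2}\big[p_2(1-\theta)+1_{\mathcal K}\big].$$

On $\mathcal K\setminus B_2$ one has $t_i\ge cL$, hence $\tau\ge cT$. Wherever $\tau<c_2T/2$, the weight $p_2$ is exponentially small in $T$. Finally, $p_2\le e^{\Theta-T+\Lambda G}$ implies $p_2(1-\theta)\le e^{-|G|}+1_{B_1}$. Thus

$$Y\ge\kappa^2-C\kappa^2\big(\kappa+e^{-|G|}+1_{B_1}\big)\qquad\text{on }\Omega\setminus B_2.$$

For $\omega_k\le\kappa$, (16) and the first part of (13) now give

$$\omega_k^2\ge\kappa^2-C\kappa^3-C\kappa^2\mu_{a_k}\big(1_{B_1}+T^21_{B_2}\big).$$

If $T_k\ge T+C$ with $C$ large, this forces $\mu_{a_k}(1_{B_1}+T^21_{B_2})\ge c\kappa$. Summing over $k$ with the second part of (13),

$$\#\{k:T_k\ge T+C\}\le C\,\frac{|B_1|+T^2|B_2|}{\hbar}.\tag{17}$$

To estimate these volumes, take $x\in\Omega$ with $\Theta\in[T',T'+1]$ and $G\in[g,g+1]$. Let $j=\lfloor t_i-C\rfloor$ and $y=\Phi_{-j}x$. By (4), the stretching accumulated during $[-t_i,t_o]$ is at most $C/\eta^2\le1/\hbar$. Hence $y\in\mathcal S_{T''}$ with $T''=T'-C$. Equation (4) also gives

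$$G(x)=2\ln J_j(y)-\ln J_{T''}(y)+O(1),$$

so $y$ determines $j$ up to a bounded ambiguity. Since the flow preserves volume, these points $x$ fill a volume at most $C|\mathcal S_{T'-C}|$. Summing over $g$ and $T'$, with $|G|\le C(1+\Theta)$, gives

$$|B_1|+T^2|B_2|\le C\sum_{m\ge0}(1+m)^3\,|\mathcal S_{T+m-C}|.$$

With (2) and (17), this proves the upper bound in (1). In particular, $\|A^{-1}\|\le CL$.

*Lower bound on the level count* — Trial states are launched where long trajectories pass closest to $K$. For a large constant $M_2\ge M$, let

$$\mathcal W=\{x\in\Omega:\ |G|\le C,\ \ u,s\ge M_2\sqrt\hbar,\ \ T\le\Theta\le T+C\}.$$

We claim that, for some $C'$ depending on $M_2$,

$$|\mathcal W|\ge c\,|\mathcal S_{T+C'}|.\tag{18}$$

Cover $\mathcal S_{T+C'}$ by corridors of duration $T+C$, as in the proof of (2). By (C4), half of each of the disjoint corridors consists of orbits that start with $s\ge c$ and end with $u\ge c$. Along these orbits $us\asymp1/J_{T+C}\ge ce^{cC'}\hbar$. At some integer time $j$ they have $u\asymp s$, and for large $C'$ they then lie in $\mathcal W$. Since $j=t_i+O(1)$ at that point, this map into $\mathcal W$ has bounded multiplicity, and (18) follows.

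Fix $x\in\mathcal W$. Write $t_-=-t_i(x)$, $t_+=t_o(x)$ and $I=[t_-,t_+]$. By (6), $|t_\pm|\ge cT$. Define $v$ by (14) with $\phi=\phi_x$, where $\varphi\ge0$ is a smooth bump in $(0,1)$ of integral one. This is a shell state with $\mu_v(e^{\pm\alpha G})\le C$. For $t\ge0$ put

$$v_t=Z_tv,\qquad v_{-t}=Z_t^*v,\qquad \gamma(\pm t)=\langle v,v_{\pm t}\rangle.$$

We need three properties of these states.

First, correlations decay. For $0\le t\le CL$,

$$\mu_t(e^{-\alpha G})+|\gamma(t)|+|\langle v,A^{-1}v_t\rangle|\le Ce^{-ct}.\tag{19}$$

Indeed, (11) and the weighted Cauchy–Schwarz inequality give $|\gamma(t)|\le Ce^{-ct}+C\hbar^{1/6}$ for all $t\ge0$. Equation (11) also gives $\|v_{L^2}\|\le\hbar^c$. We then use

$$A^{-1}v_t=\int_t^{L^2}v_{t'}\,dt'+A^{-1}v_{L^2}$$

and $\|A^{-1}\|\le CL$. For $t\le CL$, powers of $\hbar$ are absorbed by decreasing $c$.

Second, the state does not reach the superconductor early:

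$$\|W^{1/2}v_t\|\le C\,d_t^{-3},\qquad d_t=1+\mathrm{dist}(t,\partial I),\quad t\in I.\tag{20}$$

For $t\ge0$, apply Lemma 1 to $f_t=[C_1+\max(t_+-t-t_o,0)]^6$. By (5), both $(\partial_t+\mathcal L)f_t$ and the modulus of $f_t$ are at most $C\rho_of_t^{5/6}$. Outside $\Omega$ the damping dominates if $C_1$ is large. Inside, $\rho_o^6\le e^{-\alpha G}$. Hölder's inequality and (19) give

$$\partial_t\big[1+\mu_t(f_t)\big]^{1/6}\le Ce^{-ct}.$$

Since $\mu_0(f_0)\le C$, the set $\{t_o\le C\}$ has weight at most $C(1+t_+-t)^{-6}$.

The remaining points of $\operatorname{supp}W$ are incoming and have $s\ge c$. By (19), their weight is at most $Ce^{-ct}$. By Lemma 1 applied to $s+\eta$, it is also at most $Ce^{Ct}s(x)\le Ce^{Ct-cT}$. The smaller of these bounds is $O(e^{-cT})$. This proves (20) for $t\ge0$, and negative times follow by time reversal.

Third, $v$ has spectral weight at the Fermi energy:

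$$\int_{-T}^{T}\gamma(t)\,dt\ge c.\tag{21}$$

By (19), whose constants do not depend on $M_2$, the integral can be cut at a fixed time $t_2$ with an arbitrarily small error. By (20), $v_t$ can then be replaced by $U_tv$. What remains is the integral of $\hbar^{-1/2}\langle\phi_x,U_t\phi_x\rangle$ against a cutoff equal to 1 near $t=0$.

The Gaussian peak at $t=0$ contributes $2\sqrt\pi/|\nabla H(x)|+o(1)$. For $|t|\ge c$, the inequality $\mathcal Lu\ge cu$ gives $|\Phi_tx-x|\ge cM_2\sqrt\hbar$. Recurrences thus contribute only $O_{t_2}(1/M_2)$, and (21) holds for large $M_2$.

With $\omega=\pi/2|I|$, we now form

$$a=\int_I\sin\omega(t-t_-)\,v_t\,dt,\qquad b=\int_I\cos\omega(t-t_-)\,v_t\,dt.$$

For $t,t'$ of opposite sign, $\langle v_t,v_{t'}\rangle=\gamma(t'-t)$. For $0\le t\le t'$, the relation $A+A^*=2W$ gives

$$\langle v_t,v_{t'}\rangle=\gamma(t'-t)-2\int_0^t\langle Wv_{\sigma},v_{\sigma+t'-t}\rangle\,d\sigma,\tag{22}$$

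and similarly for negative times. By (20) the correction is $O\big((d_td_{t'})^{-5/2}\big)$, whose integral over $I\times I$ is bounded. Hence $\|a\|^2$ and $\|b\|^2$ both equal $\frac12|I|\int\gamma+O(1)$, which is at least $cT$.

Integration by parts gives

$$\omega A^{-1}b=a+A^{-1}v_{t_+}-\omega A^{-1}We,\qquad e=\frac2\omega\int_{t_-}^0\sin\omega(t-t_-)\,v_t\,dt,\tag{23}$$

and $\|W^{1/2}e\|\le C$ by (20). To bound the cross terms with $a$, we use the identity

$$[\psi]^2:=\mathrm{Re}\langle\psi,A^{-1}\psi\rangle=\|W^{1/2}A^{-1}\psi\|^2=\|W^{1/2}(A^*)^{-1}\psi\|^2.$$

By (19) and (20), $[v_t]\le[v]+\int_I\|W^{1/2}v_{t'}\|\,dt'\le C$ on $I$. Thus $[a]\le CT$ and $\omega|\langle a,A^{-1}We\rangle|\le C$.

For $t\le0$, (19) bounds $\langle v_t,A^{-1}v_{t_+}\rangle$ directly. For $t\ge0$, we use (22) with $A^{-1}$ inserted in the second slot. In both cases this overlap is $O\big((1+t_+-t)^{-2}\big)$, so $|\langle a,A^{-1}v_{t_+}\rangle|\le C$. Equation (23) therefore implies

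$$\omega^2\|A^{-1}b\|^2\ge\|a\|^2-C\ge(1-C/T)\,\|b\|^2.$$

Expand $b$ in the spectral resolution of $AA^*$. For $T_*=T-C$ with $C$ large, we obtain

$$\sum_{T_k\ge T_*}(T_k^2-T_*^2)\,|\langle b_k,b\rangle|^2\ge cT^2.\tag{24}$$

It remains to integrate over the launching point $x$. The decay of packet overlaps, integrated over the three-dimensional set $\mathcal W$, gives for shell states

$$\frac1\hbar\int_{\mathcal W}|\langle v,\psi\rangle|^2dx\le C\mu_\psi(e^{-\alpha|G|})+C\hbar.$$

Apply this to $Z_tb_k$ and $Z_t^*b_k$. The Cauchy–Schwarz inequality in $t$ and (12) give $\hbar^{-1}\int_{\mathcal W}|\langle b_k,b\rangle|^2dx\le CT$. With (18), inequality (24) becomes

$$\sum_{T_k\ge T_*}(1+|T_k-T|)^2\ge c\,n(T+C').$$

By the upper bound in (1) and by (2), levels with $T_k\ge T+m$ contribute less than half of the right side once $m$ is a large constant. The remaining terms are bounded, so there are at least $c\,n(T+C')$ of them. Equation (2) absorbs the factor $c$, and the theorem is proved. ∎

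*Spectral gap and its profile* — Let $\lambda_{\min}$ be the infimum of the Lyapunov exponents of periodic orbits in $K$. Apart from bounded end pieces, a segment in $\Omega$ follows an orbit of $K$. By transitivity, the latter can be closed to a periodic orbit in bounded extra time [8]. Hence $\ln J_T\ge\lambda_{\min}T-C$.

Conversely, averaging over a periodic orbit of exponent $\lambda$ produces a segment with $\ln J_T\le\lambda T+C$. Thus $n(T)$ is positive precisely up to a time $L/\lambda_{\min}+O(1)$. Since $N$ is an integer, (1) gives the hard gap

$$\epsilon_1=\frac{\pi\hbar\lambda_{\min}}{2L}\,\big[1+O(1/L)\big].\tag{25}$$

For the profile, let $P(\beta)$ be the topological pressure of the weight $J^{-\beta}$ on $K$. Its equilibrium measure $m_\beta$ gives a corridor the weight $\asymp J_T^{-\beta}e^{-TP(\beta)}$ and has Lyapunov exponent $\lambda_\beta=-P'(\beta)$ [8]. The dwell time is $t_D=-1/P(1)$, and the usual Ehrenfest time is $t_E=L/\lambda_1$. Comparison with (C2) gives

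$$n(T)\asymp\hbar^{-1}e^{TP(\beta)}\int_{J_T\le1/\hbar}J_T^{\beta-1}\,dm_\beta,\tag{26}$$

up to bounded shifts of $T$. There are two cases.

If all periodic orbits have the same exponent, then $\ln J_T=\lambda_1T+O(1)$. Equation (26) with $\beta=1$ gives

$$N(\pi\hbar/2T)\asymp\hbar^{-1}e^{-T/t_D},\qquad T_0\le T\le t_E-C.\tag{27}$$

The gap is $\pi\hbar/[2t_E+O(1)]$. A window of width $C\hbar/t_E^2$ at its edge contains $\asymp\hbar^{-1+1/(\lambda_1t_D)}$ levels.

Otherwise $P$ is strictly convex, and $\lambda_\beta$ decreases from $\lambda_1$ to $\lambda_{\min}$ as $\beta$ runs from 1 to $\infty$. Under $m_\beta$, the variable $(\ln J_T-\lambda_\beta T)/\sqrt T$ has a nondegenerate Gaussian limit [13]. Hence (27) still holds, now up to $T=t_E$.

For fixed $\beta>1$ and $T=L/\lambda_\beta$, the same limit theorem gives

$$N=\hbar^{-d_\beta}e^{O(\sqrt L)},\qquad d_\beta=\beta+P(\beta)/\lambda_\beta>0.$$

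Suppose in addition that the expansion rate is non-arithmetic in the sense of Ref. [13]. The local limit theorem then assigns probability $\asymp T^{-1/2}$ to each sufficiently long bounded interval of values of $\ln J_T$ within $\sqrt T$ of $\lambda_\beta T$. In that case

$$N\!\left(\frac{\pi\hbar\lambda_\beta}{2L}\right)\asymp\frac{\hbar^{-d_\beta}}{\sqrt{\ln(1/\hbar)}}.\tag{28}$$

*Summary and discussion* — We have shown that one classical volume locates every low-lying Andreev level, up to a bounded error in the associated time. When the exponent is constant, this proves the cutoff at $t_E$ proposed in Ref. [2] and bounds the correction to it. When the exponent varies, the interval below $\pi\hbar/2t_E$ contains a number of levels that grows as a power of $1/\hbar$.

The closest earlier work is that of Silvestrov, Goorden and Beenakker [3] and of Silvestrov [6]. The criterion that a band must exceed a Planck cell is theirs, and Ref. [6] predicted both the reduced gap and the tail above it. The theorem shows that the narrower bands, which those works model by random matrices or leave out, alter the count by no more than a bounded shift of $T$. The bounded remainder is also what makes constant-factor statements such as (27) and (28) provable.

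Since $\epsilon_1^{-1}=\|(\hat H-i\Delta)^{-1}\|$, the logarithmic resolvent bounds of Refs. [9,14] correspond to the order of magnitude of the lowest level. The fractal uncertainty principle was applied to nonuniformly stretching flows in Refs. [9,10], using propagation over logarithmic times. Here it is needed only over a fixed time.

The result has two limitations. It does not compute the $O(1)$ term, within which lies the fine structure found diagrammatically in Ref. [5]. It also concerns a fixed smooth cavity, so hard walls and openings that shrink with $\hbar$ are not covered.
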